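\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\om}{\omega}
\newcommand{\comp}{\subset\subset}
\newcommand{\D}{\mathcal D}
\newcommand{\Ci}{\mathcal C^\infty}
\newcommand{\cK}{\mathcal K}
\newcommand{\X}{\mathfrak X}
\newcommand{\Ah}{\hat{\mathcal A}_0}
\newcommand{\At}[1]{\tilde{\mathcal A}_{#1}}
\newcommand{\Eh}{\hat{\mathcal E}}
\newcommand{\Em}{\hat{\mathcal E}_{\mathrm m}}
\newcommand{\Nh}{\hat{\mathcal N}}
\newcommand{\Gh}{\hat{\mathcal G}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}
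\DeclareMathOperator{\cl}{cl}

\begin{document}

\begin{center}
{\bf\Large A direct approach to the Colombeau algebra\\[1mm] on a manifold}
\vskip2mm
Claude. Autonomous unpublished manuscript
\end{center}
\vskip3mm
{\small
{\sc Abstract.}
We give a short, self-contained proof of a theorem of Grosser, Kunzinger,
Steinbauer and Vickers: the full Colombeau algebra $\Gh(M)$ of a manifold $M$
is a fine sheaf of differential algebras, and $\D'(M)$ embeds into it
compatibly with all Lie derivatives and with the product of smooth functions.
We keep the original definitions and use nothing from the local theory of
Colombeau algebras. The hard step is the stability of moderateness and
negligibility under Lie derivatives. We reduce it to the comparison of one
Taylor coefficient for two smoothing kernels.
}

\section{Introduction}

L.~Schwartz \cite{Schw} showed that the product of continuous functions cannot
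be preserved in an associative differential algebra containing the
distributions. Colombeau's algebras \cite{C1,C2} show that the product of
smooth functions can. A coordinate invariant version of these algebras on open
subsets of $\R^n$ was proposed by Colombeau and Meril \cite{CM}, corrected by
Jel\'\i nek \cite{Jel} and completed in \cite{GFKS}. Grosser, Kunzinger,
Steinbauer and Vickers \cite{GKSV} then defined an algebra $\Gh(M)$
intrinsically on a manifold $M$. Their main result (Theorems 4.6, 4.8 and 5.1
there) says that $\Gh$ is a fine sheaf of algebras, that every smooth vector
field $X$ acts on it by a Lie derivative $\hat L_X$, and that there is a
canonical linear embedding of $\D'(M)$ which commutes with Lie derivatives and
is multiplicative on $\Ci(M)$. We reprove all of this in Theorems
\ref{stability}, \ref{sheaf} and \ref{embedding}.

The main difficulty is to show that $\hat L_X$ is well defined. Elements of
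$\Gh(M)$ are represented by functions $R(\om,p)$ of an $n$-form $\om$ and a
point $p$. The tests for moderateness and negligibility control only the
derivatives of $p\mapsto R(\Phi(\eps,p),p)$, where $\Phi$ is a smoothing
kernel. The operator $\hat L_X$, however, also differentiates $R$ in a
direction which is not tangent to the graph of $\Phi(\eps,\cdot)$.

In \cite{GKSV} the problem is transported to charts and settled by the local
theory \cite{GFKS}, which at this point rests on Jel\'\i nek's characterization
of both tests by differentials of all orders \cite[Ths.~17, 18]{Jel}. The
shortest treatment known to us is that of Nigsch \cite{N1}. He uses modified
tests, whose equivalence with the earlier ones is quoted from \cite{Jel2} and
\cite{GFKS}. His stability proof \cite[Section~5]{N1} is carried out twice,
for coordinate fields and then for general fields. It uses polarization, the
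higher order chain rule, rectification of vector fields, and an auxiliary
kernel assembled from infinitely many rescaled Taylor polynomials. Later
constructions \cite{N2,NV} enlarge the basic space and change the tests, and
so concern different algebras.

Our argument needs none of these tools. Let $D_X\Phi$ be the Lie derivative of
$\Phi$ in both of its space variables. The only part of $\hat L_XR$ that the
tests do not visibly control is the first derivative of $R$ in the direction
$D_X\Phi$. To estimate it we test $R$ on the kernel
\[
\Phi+(x^1-c(\eps))^s\,D_X\Phi ,
\]
where $x^1$ is a coordinate and $c$ is a bounded function. For a suitable $s$
the required derivative appears as a single Taylor coefficient, and all terms
nonlinear in $D_X\Phi$ vanish to higher order. This handles both tests and all
vector fields at once.

Several ingredients have earlier sources. The idea of detecting differentials
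by perturbing a test object with high powers of a coordinate goes back to the
proof of \cite[Th.~17]{Jel}. That $D_X\Phi$ is an admissible direction of
perturbation is observed, for the kernels used there, in \cite[Remark~4]{N1},
and formula (\ref{split}) below is the form in which Lie derivatives are
defined in \cite{N2,NV}. What we add is the combination of the two on the
manifold, by which one scalar multiple of $D_X\Phi$ suffices and no
characterization of the tests is needed. Lemma \ref{landau} is Landau's
interpolation argument, used for Colombeau algebras in \cite[Th.~13.1]{GFKS}.
The computation in Lemma \ref{existence} is adapted from \cite{GKSV}, and our
treatment of the sheaf property follows \cite[Section~4]{N1}. The comparison
of $\Gh$ with the local algebra of \cite{GFKS}, which is the main tool of
\cite{GKSV}, is neither used nor reproved here.

\section{Notation, two facts from calculus}

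Let $M$ be an oriented paracompact Hausdorff smooth manifold of dimension
$n\ge1$, and let $I=(0,1]$. We write $K\comp M$ for a compact subset, $\X(M)$
for the smooth vector fields, $\D(M)$ for the smooth functions of compact
support and $\Omega^n_c(M)$ for the smooth $n$-forms of compact support. For
open $U\subseteq M$, extension by zero makes $\Omega^n_c(U)$ a subspace of
$\Omega^n_c(M)$. The space $\D'(M)$ is the dual of $\Omega^n_c(M)$. It contains
$\Ci(M)$ through $\la f,\om\ra=\int f\om$, and
$\la L_Xu,\om\ra=-\la u,L_X\om\ra$.

A map between locally convex spaces, or closed affine subspaces of them, is
\emph{smooth} if it takes smooth curves to smooth curves \cite{KM}. We use the
following basic facts from \cite{KM}. Continuous affine maps are smooth. A
smooth map has a differential, which is smooth and is linear in the direction,
and the chain rule holds. A family in $\Omega^n_c(M)$ depending on finitely many
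real parameters is smooth precisely if it is jointly smooth and, locally in the
parameters, has its supports in a fixed compact set.

A \emph{net} is a smooth function $w(\eps,p)$ on $I\times M$. Derivatives of
nets are always taken in $p$. We say that $w=O(\eps^r)$ \emph{on $K$} if
$\sup_{p\in K}|w(\eps,p)|=O(\eps^r)$ as $\eps\to0$. If no set is named, this is
meant for every $K\comp M$. A net $w$ is \emph{bounded} if
$L_{X_1}\dots L_{X_k}w=O(1)$ for all $k\ge0$ and all $X_1,\dots,X_k\in\X(M)$.

\begin{lemma}\label{landau}
If $w$ is a bounded net and $w=O(\eps^{2r})$ with $r>0$, then
$L_Xw=O(\eps^r)$ for each $X\in\X(M)$.
\end{lemma}

\begin{proof}
Taylor's formula along the flow of $X$ gives
\[
w(\eps,\mathrm{Fl}^X_hp)-w(\eps,p)=h\,L_Xw(\eps,p)+O(h^2),
\]
uniformly for $p$ in a compact set and for small $\eps$ and $h$. Put $h=\eps^r$.
\end{proof}

\begin{lemma}\label{taylor}
Let $V\subseteq\R^n$ be open, $a\in V$ and $F\in\Ci(\R\times V)$. For a
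multi-index $\alpha$ put $s=|\alpha|+1$ and $\beta=\alpha+se_1$. Then
\[
\pa_x^\alpha\pa_tF(0,a)=\frac{\alpha!}{\beta!}\;
\pa_x^\beta\big|_{x=a}\Big[F\big((x^1-a^1)^s,x\big)-F(0,x)\Big].
\]
\end{lemma}

\begin{proof}
The bracket equals $(x^1-a^1)^s\,\pa_tF(0,x)+O(|x-a|^{2s})$, and
$|\beta|=2s-1$. Hence its Taylor coefficient of $(x-a)^\beta$ is the Taylor
coefficient of $(x-a)^\alpha$ in $\pa_tF(0,x)$.
\end{proof}

\section{Smoothing kernels and the basic space}

The definitions in this section are those of \cite{GKSV}. We only add a name
for the linear space $\cK(M)$ in which the kernels lie.

\begin{definition}
$\Ah(M)=\{\om\in\Omega^n_c(M):\int\om=1\}$, and the \emph{basic space} is
$\Eh(M)=\Ci(\Ah(M)\times M)$.
\end{definition}

For a smooth map $\Psi:I\times M\to\Omega^n_c(M)$, let $L_X\Psi$ be the Lie
derivative of the form $\Psi(\eps,p)$, and let $L'_X\Psi$ be the derivative
along $X$ in the parameter $p$. Put $D_X=L'_X+L_X$. For $u\in\D'(M)$ we have
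$L_X\la u,\Psi\ra=\la u,L'_X\Psi\ra$, that is,
\begin{equation}\label{leibniz}
L_X\la u,\Psi\ra=\la L_Xu,\Psi\ra+\la u,D_X\Psi\ra .
\end{equation}
Balls and norms below refer to a Riemannian metric on $M$.

\begin{definition}\label{kernels}
$\cK(M)$ is the space of smooth maps $\Psi:I\times M\to\Omega^n_c(M)$ such that
for each $K\comp M$:
\begin{itemize}
\item[(K1)] there is $C>0$ with $\supp\Psi(\eps,p)\subseteq B_{C\eps}(p)$ for
all $p\in K$ and all sufficiently small $\eps$, uniformly in $p$;
\item[(K2)] for all $k,l\ge0$ and $X_i,Y_j\in\X(M)$,
\[
\sup_{p\in K,\;q\in M}\|L_{Y_1}\dots L_{Y_l}D_{X_1}\dots D_{X_k}
\Psi(\eps,p)(q)\|=O(\eps^{-n-l}).
\]
\end{itemize}
A \emph{smoothing kernel} is an element of $\cK(M)$ with values in $\Ah(M)$.
The smoothing kernels form the set $\At0(M)$. For $m\ge1$, the set $\At m(M)$
consists of the smoothing kernels $\Phi$ with
\begin{itemize}
\item[(K3)] $\la f,\Phi\ra-f=O(\eps^{m+1})$ for every $f\in\Ci(M)$.
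\end{itemize}
\end{definition}

The sets $\At m(M)$ decrease with $m$. The three conditions are local and do not
depend on the metric. Indeed, sufficiently short curves starting in $K$ stay in
any prescribed compact neighborhood of $K$. There any two metrics are
comparable, and the functions and vector fields may be cut off outside it. So
the conditions on $K$ involve only small $\eps$ and points $p$ near $K$, and
they mean the same in $M$ as in any open neighborhood of $K$.

\begin{lemma}\label{properties}
Let $X,X_1,\dots,X_k\in\X(M)$, and let $g$ be a bounded net.
\begin{itemize}
\item[(i)] If $\Psi\in\cK(M)$, then $D_X\Psi$ and $g\Psi$ belong to $\cK(M)$.
\item[(ii)] If $u\in\D'(M)$ has order at most $d$ near $K\comp M$ and
$\Psi\in\cK(M)$, then $L_{X_1}\dots L_{X_k}\la u,\Psi\ra=O(\eps^{-n-d-k})$ on
$K$. If $u$ is smooth, then $\la u,\Psi\ra$ is a bounded net.
\item[(iii)] If $\Phi\in\At m(M)$, $m\ge1$, and $f\in\Ci(M)$, then
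\[
L_{X_1}\dots L_{X_k}(\la f,\Phi\ra-f)=O(\eps^{(m+1)/2^k}).
\]
\item[(iv)] If $\Phi\in\At0(M)$, then $\Phi+gD_X\Phi\in\At0(M)$. If
$\Phi\in\At{2m+1}(M)$, then $\Phi+gD_X\Phi\in\At m(M)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) For $D_X\Psi$, condition (K2) is part of (K2) for $\Psi$, and (K1) follows
from (K1) for $\Psi$ on a compact neighborhood of $K$. For $g\Psi$ use
$D_X(g\Psi)=(L_Xg)\Psi+gD_X\Psi$ and $L_Y(g\Psi)=gL_Y\Psi$.

(ii) By (\ref{leibniz}) and (i), the derivative in question is a finite sum of
terms $\la v,\Psi'\ra$, where $\Psi'\in\cK(M)$ and $v$ arises from $u$ by at
most $k$ Lie derivatives. As $v$ has order at most $d+k$ near $K$, (K1) and (K2)
give the first claim. If $u$ is smooth, so is $v$. Then $\la v,\Psi'\ra=O(1)$,
because $\Psi'$ has size $O(\eps^{-n})$ and support of volume $O(\eps^n)$.

(iii) The net $\la f,\Phi\ra-f$ is bounded by (ii). Apply Lemma \ref{landau}
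$k$ times.

(iv) By (i), $\Phi+gD_X\Phi\in\cK(M)$. For $f\in\Ci(M)$, (\ref{leibniz}) gives
\[
\la f,D_X\Phi\ra=L_X\big(\la f,\Phi\ra-f\big)-\big(\la L_Xf,\Phi\ra-L_Xf\big).
\]
Taking $f=1$ shows $\int D_X\Phi=0$, which proves the first claim. If
$\Phi\in\At{2m+1}(M)$, the right side is $O(\eps^{m+1})$ by (iii), which proves
the second.
\end{proof}

\begin{lemma}\label{existence}
$\At m(M)\neq\emptyset$ for every $m$.
\end{lemma}

\begin{proof}
First let $M=\R^n$. The monomials are linearly independent as functionals on
$\D(B_1(0))$. So this space contains a function $\varphi$ of integral $1$ whose
moments of orders $1,\dots,m$ vanish. Put
\begin{equation}\label{model}
\Phi(\eps,x)=\eps^{-n}\varphi\Big(\frac{y-x}{\eps}\Big)\,d^ny .
\end{equation}
Then (K1) is clear, and (K3) follows by Taylor expansion of $f$ in
$\int f(x+\eps z)\varphi(z)\,dz$. For (K2), consider all families
$\eps^{-n}a(\eps,x,\frac{y-x}{\eps})\,d^ny$, where $a(\eps,x,z)$ is smooth on
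$[0,1]\times\R^n\times\R^n$ and vanishes for $|z|\ge1$. Each is $O(\eps^{-n})$
for $x$ in a compact set. The operators $\eps L_Y$ and $D_X$ preserve this
class, since they replace $a$ by $\dv_z(Y(x+\eps z)\,a)$ and by
\[
X(x)\cdot\nabla_xa+\frac{X(x+\eps z)-X(x)}{\eps}\cdot\nabla_za
+(\dv X)(x+\eps z)\,a ,
\]
respectively, and the difference quotient is smooth up to $\eps=0$. This proves
(K2).

For general $M$, take a locally finite partition of unity $(\chi_j)$ with
$\chi_j\in\D(U_j)$ and $U_j$ diffeomorphic to $\R^n$, and choose
$\Phi_j\in\At m(U_j)$. Then $\Phi=\sum_j\chi_j(p)\Phi_j(\eps,p)$ has integral
$1$, and it lies in $\cK(M)$ by locality and Lemma \ref{properties}\,(i). It
satisfies (K3) because
$\la f,\Phi\ra-f=\sum_j\chi_j\,(\la f,\Phi_j\ra-f)$.
\end{proof}

\begin{definition}
For $R\in\Eh(M)$ and $X\in\X(M)$ put
\[
(\hat L_XR)(\om,p)=-d_1R(\om,p)(L_X\om)+L_X(R(\om,\cdot))(p),
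\]
where $d_1$ is the differential in $\om$.
\end{definition}

The map $\om\mapsto L_X\om$ is continuous and linear, and $\int L_X\om=0$ by
Stokes' theorem. So $\hat L_X$ is the derivative along a smooth vector field on
$\Ah(M)\times M$, and hence a derivation of $\Eh(M)$.

\begin{definition}\label{tests}
For $R\in\Eh(M)$ and $\Phi\in\At0(M)$ let $R_\Phi$ be the net
$R(\Phi(\eps,p),p)$. We call $R$ \emph{moderate} if for all $K\comp M$ and
$k\ge0$ there is $N\in\N$ such that
\[
L_{X_1}\dots L_{X_k}R_\Phi=O(\eps^{-N})\ \text{ on }K
\qquad\text{for all }X_i\in\X(M),\ \Phi\in\At0(M).
\]
A moderate $R$ is \emph{negligible} if for all $K\comp M$ and $k,l\ge0$ there
is $m\in\N$ such that
\[
L_{X_1}\dots L_{X_k}R_\Phi=O(\eps^{l})\ \text{ on }K
\qquad\text{for all }X_i\in\X(M),\ \Phi\in\At m(M).
\]
The sets of moderate and of negligible elements are denoted by $\Em(M)$ and
$\Nh(M)$.
\end{definition}

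That negligible elements are required to be moderate is implicit in
\cite[Th.~4.1]{GKSV} and explicit in \cite[Def.~3.5]{GKSV2}. Given an open cover
of $M$, every compact set is a finite union of compact subsets of its members.
In particular, it is equivalent to run the tests on compact subsets of chart
domains, with partial derivatives $\pa^\alpha$ in place of
$L_{X_1}\dots L_{X_k}$.

\section{The algebra, its localization and its derivations}

Since $(RS)_\Phi=R_\Phi S_\Phi$ and the sets $\At m(M)$ decrease, the Leibniz
rule gives the following.

\begin{theorem}
$\Em(M)$ is a subalgebra of $\Eh(M)$, and $\Nh(M)$ is an ideal of $\Em(M)$.
\qed
\end{theorem}

For open $U\subseteq M$ let $R|_U$ be the restriction of $R$ to
$\Ah(U)\times U$. To pass from $M$ to $U$ we must cut off forms while keeping
their integral. Given $\chi\in\D(U)$, choose $\om_0\in\Ah(U)$ and
$\theta\in\D(U)$ with $\theta=1$ near $\supp\chi$, and put
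\begin{equation}\label{pi}
\pi:\Ah(M)\to\Ah(U),\qquad
\pi(\om)=\theta\om+\Big(1-\int\theta\om\Big)\om_0 .
\end{equation}
This map is continuous and affine. By (K1), a smoothing kernel $\Phi$ on any
neighborhood of $\supp\chi$ satisfies $\pi(\Phi(\eps,p))=\Phi(\eps,p)$ for
$p\in\supp\chi$ and small $\eps$.

\begin{lemma}\label{transfer}
Let $U,V\subseteq M$ be open, $K\comp U\cap V$ and $\Phi\in\At m(V)$, $m\ge0$.
Then some $\Phi'\in\At m(U)$ agrees with $\Phi$ for $p$ near $K$ and small
$\eps$.
\end{lemma}

\begin{proof}
Choose $\chi\in\D(U\cap V)$ equal to $1$ near $K$, a map $\pi$ as in (\ref{pi}),
and $\Phi_0\in\At m(U)$. Then $\Phi'=\chi\cdot(\pi\circ\Phi)+(1-\chi)\Phi_0$ is
a smooth map $I\times U\to\Ah(U)$. For small $\eps$ it equals
$\chi\Phi+(1-\chi)\Phi_0$. So it lies in $\At m(U)$, by the last step in the
proof of Lemma \ref{existence}.
\end{proof}

\begin{theorem}\label{local}
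Let $R\in\Eh(U)$ and $K\comp U\cap V$, where $U,V\subseteq M$ are open. The
estimates of Definition \ref{tests} on $K$ hold for the kernels on $U$ if and
only if they hold, with the same $N$ or $m$, for the kernels on $V$. In
particular, if $(U_i)$ is an open cover of $M$, then $R\in\Eh(M)$ is moderate,
or negligible, if and only if every $R|_{U_i}$ is.
\end{theorem}

\begin{proof}
For a kernel $\Phi$ on $V$, (K1) shows that $R_\Phi$ is defined near $K$ for
small $\eps$, so the first assertion makes sense. It follows from Lemma
\ref{transfer}, applied in both directions. For the second, split a compact set
into finitely many compact subsets of the $U_i$.
\end{proof}

We come to the central step. It uses only Lemma \ref{taylor} and Lemma
\ref{properties}\,(iv).

\begin{theorem}\label{stability}
For every $X\in\X(M)$ we have $\hat L_X\Em(M)\subseteq\Em(M)$ and
$\hat L_X\Nh(M)\subseteq\Nh(M)$.
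\end{theorem}

\begin{proof}
For a smoothing kernel $\Phi$ the chain rule gives
\begin{equation}\label{split}
(\hat L_XR)_\Phi=L_X(R_\Phi)-W,\qquad
W(\eps,p)=d_1R(\Phi(\eps,p),p)\big(D_X\Phi(\eps,p)\big).
\end{equation}
The term $L_X(R_\Phi)$ satisfies the required estimates by Definition
\ref{tests}. To estimate $W$, fix a compact set $K$ in a chart with coordinates
$x^1,\dots,x^n$, and a multi-index $\alpha$. Put $s=|\alpha|+1$ and
$\beta=\alpha+se_1$. The hypothesis on $R$ gives
\begin{equation}\label{hyp}
\pa^\beta R_\Theta=O(\eps^r)\ \text{ on }K\qquad
\text{for all }\Theta\in\At m(M).
\end{equation}
In the moderate case this holds with $m=0$ and some $r=-N$, and we put $m'=0$.
In the negligible case it holds for any prescribed $r$ with a suitable $m$, and
we put $m'=2m+1$. In both cases it remains to show that
$\pa^\alpha W=O(\eps^r)$ on $K$ for each $\Phi\in\At{m'}(M)$.

It suffices to prove this bound along an arbitrary sequence $(\eps_j,p_j)$, with
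$p_j\in K$ and $\eps_j$ strictly decreasing to $0$. Since the $\eps_j$ do not
accumulate in $I$, there is a bounded smooth function $c:I\to\R$ with
$c(\eps_j)=x^1(p_j)$. Choose $\xi\in\Ci(M)$ equal to $x^1$ near $K$. The net
$(\xi-c)^s$ is bounded; no derivatives of $c$ enter here. By Lemma
\ref{properties}\,(iv), both $\Phi$ and
\[
\Theta=\Phi+(\xi-c)^s\,D_X\Phi
\]
belong to $\At m(M)$. For fixed $j$, consider the smooth function
\[
F(t,x)=R\big(\Phi(\eps_j,x)+tD_X\Phi(\eps_j,x),\,x\big).
\]
For $\eps=\eps_j$ and $x$ near $p_j$ we have
\[
R_\Phi=F(0,x),\qquad W=\pa_tF(0,x),\qquad
R_\Theta=F\big((x^1-x^1(p_j))^s,x\big).
\]
Hence Lemma \ref{taylor} and (\ref{hyp}) yield
\[
\pa^\alpha W(\eps_j,p_j)=\frac{\alpha!}{\beta!}\,
\pa^\beta(R_\Theta-R_\Phi)(\eps_j,p_j)=O(\eps_j^r).\qedhere
\]
\end{proof}

\begin{definition}
The \emph{Colombeau algebra} of $M$ is $\Gh(M)=\Em(M)/\Nh(M)$. The class of $R$
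is written $\cl[R]$.
\end{definition}

By Theorem \ref{stability}, each $\hat L_X$ induces a derivation of the
associative, commutative, unital algebra $\Gh(M)$. For $f\in\Ci(M)$ the function
$S_f(\om,p)=f(p)$ is moderate, since $(S_f)_\Phi=f$. Thus $\sigma(f)=\cl[S_f]$
defines an algebra homomorphism $\sigma:\Ci(M)\to\Gh(M)$.

\begin{theorem}\label{sheaf}
The assignment $U\mapsto\Gh(U)$ is a fine sheaf of differential algebras on $M$.
\end{theorem}

\begin{proof}
By Theorem \ref{local}, restriction is well defined on classes, and a class
which vanishes locally is zero. Restriction commutes with products and with
$\hat L_X$. Since open subsets are manifolds themselves, it suffices to glue
over an open cover $(U_i)$ of $M$.

Let $R_i\in\Em(U_i)$, with $R_i-R_{i'}$ negligible on $U_i\cap U_{i'}$ for all
$i,i'$. Take a locally finite partition of unity $(\chi_j)$ with
$\chi_j\in\D(U_{i(j)})$, and corresponding maps
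$\pi_j:\Ah(M)\to\Ah(U_{i(j)})$ as in (\ref{pi}). Define $R\in\Eh(M)$ by
\[
R(\om,p)=\sum_j\chi_j(p)\,R_{i(j)}(\pi_j(\om),p).
\]
Let $K\comp M$ and $\Phi\in\At0(M)$. Near $K$ and for small $\eps$, we have
$R_\Phi=\sum_j\chi_j\,(R_{i(j)})_\Phi$. The sum is finite, and its $j$-th term
has to be estimated only on $K\cap\supp\chi_j\comp U_{i(j)}$. So $R$ is moderate
by Theorem \ref{local}. If $K\comp U_i$, then likewise
\[
R_\Phi-(R_i)_\Phi=\sum_j\chi_j\,(R_{i(j)}-R_i)_\Phi ,
\]
and $K\cap\supp\chi_j\comp U_i\cap U_{i(j)}$. So $R|_{U_i}-R_i$ is negligible,
again by Theorem \ref{local}.

Finally, the sheaf is fine because multiplication by the $\sigma(\chi_j)$ gives
a partition of the identity subordinate to the cover.
\end{proof}

\section{The embedding of distributions}

For $u\in\D'(M)$ put $R_u(\om,p)=\la u,\om\ra$. This function is continuous and
affine, hence smooth, and $(R_u)_\Phi=\la u,\Phi\ra$. By Lemma
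\ref{properties}\,(ii) it is moderate. We obtain a linear map
\[
\iota:\D'(M)\to\Gh(M),\qquad\iota(u)=\cl[R_u].
\]

\begin{theorem}\label{embedding}
The map $\iota$ is injective, satisfies $\hat L_X\circ\iota=\iota\circ L_X$ for
all $X\in\X(M)$, and agrees with $\sigma$ on $\Ci(M)$. Consequently the
differential algebra $\Gh(M)$ contains $\D'(M)$ as a linear subspace and
$\Ci(M)$ as a faithful subalgebra.
\end{theorem}

\begin{proof}
Since $R_u$ is the restriction of a linear function of $\om$ alone,
\[
(\hat L_XR_u)(\om,p)=-\la u,L_X\om\ra=R_{L_Xu}(\om,p).
\]
For $f\in\Ci(M)$ we have $(R_f-S_f)_\Phi=\la f,\Phi\ra-f$. By Lemma
\ref{properties}\,(iii), this passes the negligibility test for $k$ and $l$ as
soon as $m\ge2^kl$. Hence $\iota(f)=\sigma(f)$.

Suppose that $\iota(u)=0$. Let $U$ be a chart domain identified with $\R^n$, and
let $K\subseteq U$ be a closed ball. By Theorem \ref{local}, $R_u|_U$ is
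negligible. So for some $m$ the kernel (\ref{model}) satisfies
$\la u,\Phi(\eps,\cdot)\ra\to0$ uniformly on $K$. These functions are the usual
mollifications of $u|_U$, and converge to it in $\D'(U)$. Thus $u$ vanishes in
the interior of $K$. As $U$ and $K$ were arbitrary, $u=0$.
\end{proof}

\begin{remark}
The embedding is canonical. Let $\mu:M_1\to M_2$ be a diffeomorphism, acting on
$n$-forms as on densities. Since Definition \ref{kernels} does not depend on the
metric, $\mu$ carries $\At m(M_1)$ onto $\At m(M_2)$. Therefore
$(\hat\mu R)(\om,p)=R(\mu_*\om,\mu(p))$ induces an isomorphism
$\Gh(M_2)\to\Gh(M_1)$, and $\hat\mu\circ\iota=\iota\circ\mu^*$ holds already for
representatives.
\end{remark}

\end{document}
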